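\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\M}{\mathsf M}
\newcommand{\re}{\operatorname{Re}}

\title{Probes of planar ${\cal N}=2$ superconformal field theories beyond all orders at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the planar localization equation of four dimensional ${\cal N}=2$ superconformal gauge theories with a simple gauge group and a finite fraction of fundamental matter, superconformal QCD among them. We first prove that the planar action has a unique minimum, supported on one interval and analytic in the 't Hooft coupling $\lambda$. We then write this solution as a strong coupling series that converges for all $\lambda\geq\pi^2$. From it we obtain the complete transseries in $1/\ln\lambda$ and inverse powers of $\lambda$. We prove that every sector is laterally Borel summable, and that at large $\lambda$ the sum over sectors converges to the exact answer. The results apply to the circular Wilson loop, its correlators with the Lagrangian density and the stress-energy tensor, the Bremsstrahlung function and the entanglement entropy of the probe.
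\end{abstract}

\section{Introduction}

Localization \cite{Pestun} reduces several observables of a heavy probe in an ${\cal N}=2$ superconformal gauge theory to matrix integrals. Fiol, Garolera and Torrents \cite{FGT} showed that, for a classical simple gauge group, the planar eigenvalue density always obeys
\be
\int_{-\mu}^{\mu}dy\,\rho(y)\left(\frac1{x-y}-\nu K(x-y)\right)=\frac{8\pi^2}{\lambda}x-\nu K(x)\,,
\label{saddle}
\ee
where $K(x)=2x\sum_{n\geq1}\big(\frac1n-\frac{n}{n^2+x^2}\big)$ and $\nu\in\{0,\frac12,1\}$ is the fraction of fundamental matter. For $\nu=0$ the solution is the Wigner law. Here we take any $0<\nu\leq1$ and write
\[
\cos\theta=1-\nu\,,\qquad 0<\theta\leq\frac\pi2\,,\qquad a=\frac{\theta}{2\pi}\,,\qquad \kappa=\frac{8\pi^2}{\lambda}\,.
\]
The main result of \cite{FGT} is an approximate solution at large $\lambda$. It gives $\theta\mu\approx\ln\lambda$, a Wilson loop $\vev W\sim(\lambda/\sqrt{\ln\lambda})^{2\pi/\theta-1}$, and a Bremsstrahlung function $B\approx\ln\lambda/2\pi\theta$.

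That solution extends the Wiener-Hopf analysis of superconformal QCD (SQCD, $\nu=1$) by Passerini and Zarembo \cite{PZ}, which followed scaling arguments of Rey and Suyama \cite{RS}. As stressed in \cite{BNPV}, the approximation is not controlled by a small parameter. The same holds for the truncated kernel of Bourgine \cite{Bourgine}. The most precise results we know are in the recent paper \cite{quivers}, which gives equations valid at all couplings for superconformal quivers. For SQCD it expands the Wilson loop and the chiral correlators in $1/\mu$, and finds, in our notation,
\be
\lambda\approx\frac{8\pi^2}{\Gamma(1/4)^2}\sqrt{2\pi\mu}\;e^{\pi\mu/2}\left(1+\frac{1-6\ln2}{4\pi\mu}\right).
\label{known}
\ee
We claim no novelty for the first terms of the $1/\mu$ series of SQCD, and we use (\ref{known}) as a check. Since $\mu$ grows only like $\ln\lambda$, such a series misses every correction that is suppressed by a power of $\lambda$, even if it is known to all orders. Our purpose is to obtain the full solution, including these corrections. We prove three statements.

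\medskip\noindent
{\bf (A) There is no phase transition.} For every $\lambda>0$, equation (\ref{saddle}) has exactly one even, continuous, normalized solution. It is positive on $(-\mu,\mu)$, has square root edges, and is the global minimum of the planar action. The map $\mu\mapsto\lambda$ is an increasing real analytic diffeomorphism of $(0,\infty)$, and the Wilson loop is real analytic in $\lambda$.

\medskip\noindent
{\bf (B) A strong coupling series converges for all $\lambda\geq\pi^2$.} The coupling and the Wilson loop are exactly
\be
\lambda=\frac{8\pi^2D_U(\theta)}{1-D_V(\theta)}\,,\qquad
\vev W=1+\frac{\theta^2}{\nu\lambda}\,\frac{U(-2\pi)+V(-2\pi)/\kappa}{K_0(2\pi\mu)+K_1(2\pi\mu)}\,,
\label{exact}
\ee
where $U=\sum_{n\geq0}\M^n1$ and $V=\sum_{n\geq0}\M^ny$. The functional $D$, the operator $\M$ and the source $y$ are given in (\ref{DPhi}), (\ref{M}) and (\ref{y}) in terms of Gamma functions and the modified Bessel functions $I_j,K_j$. They depend only on $\mu$ and $\theta$. We show that $\|\M\|\leq0.45/\mu$, and that $\lambda\geq\pi^2$ implies $\mu>0.45$. The value $\pi^2$ is the conjectured radius of convergence of planar perturbation theory \cite{FR}.

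\medskip\noindent
{\bf (C) The resummed transseries is exact.} Let $u=e^{-2(\pi-\theta)\mu}$ and $v=e^{-2\theta\mu}$. For all sufficiently large $\mu$,
\be
\lambda=C\sqrt\mu\,e^{\theta\mu}\sum_{j,k\geq0}u^jv^k\Lambda_{jk}(\mu)\,,\qquad
\vev W=1+\frac{\theta^2}{\nu\lambda}\sqrt\mu\,e^{2\pi\mu}\sum_{j,k\geq0}u^jv^kW_{jk}(\mu)\,,
\label{trans}
\ee
where $\Lambda_{00}$ and $W_{00}$ tend to one and
\be
C=\frac{4\pi^{3/2}}{\sqrt{\nu\theta}}\,\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}\,.
\label{C}
\ee
Both sums converge absolutely. Each $\Lambda_{jk}$ and $W_{jk}$ is the lateral Borel sum of a series in $1/\mu$, and each coefficient follows from finitely many steps of an explicit recursion. In terms of the coupling, $v$ is of order $\ln\lambda/\lambda^2$, with $u=v$ for $\nu=1$ and $u=v^2$ for $\nu=\frac12$.

\medskip
As applications we obtain the prefactor of the $\lambda^5$ law of the $\nu=\frac12$ theories, the leading power corrections, and an exact formula for $B$. We also find that $B$ agrees with its ${\cal N}=4$ counterpart at the coupling $4\pi^2L^2$ up to $O(L^{-4})$, where $L$ is $\mu$ plus an explicit constant.

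Several of our tools come from earlier work. The Fredholm form of (\ref{saddle}) that we use for (A) is that of \cite{PZ}; we add that its kernel is positive and contracting. For (B) we write the solution as a combination of Bessel functions with meromorphic coefficients, fixed by conditions at the zeros of a symbol. This is the method developed for the cusp anomalous dimension in \cite{BKK,BK}. Transseries for the Bessel determinants that arise in theories planar equivalent to ${\cal N}=4$ SYM were constructed in \cite{BKT,BBK,BlP}, and a simplifying shift of the coupling appears in \cite{BKK,BKT}.

Like \cite{FGT}, we work in the planar limit and omit gauge instantons, so our statements are about (\ref{saddle}) and its action. We do not compute the threshold in $\mu$ for (C). It would be interesting to do so, and to extend the analysis to $1/N$ corrections.

Section 2 contains the proofs of (A), (B) and (C), apart from a short computation of the Wilson loop. That computation opens section 3, where we evaluate the observables of the probe.

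\section{Solution of the saddle-point equation}

We first put (\ref{saddle}) in a linear form and solve it at arbitrary coupling. The uniqueness proved there will identify the explicit solution that we construct afterwards.

\subsection{Planar action}

Let $\hat f(\omega)=\int e^{i\omega x}f(x)dx$, and let $\cH f(x)=\int f(y)dy/(x-y)$, taken as a principal value. For even $f$ we have $\cH f(x)=\int_0^\infty\hat f(\omega)\sin\omega x\,d\omega$. The kernel has the representation
\[
\nu K(x)=\int_0^\infty\chi(\omega)\,(\omega x-\sin\omega x)\,d\omega\,,\qquad \chi(\omega)=\frac{\nu}{2\sinh^2(\omega/2)}\,.
\]
The planar action of an even probability density is
\be
S[\rho]=\kappa\int x^2\rho-\iint\rho(x)\rho(y)\ln|x-y|+\int_0^\infty\frac{d\omega}{\omega}\,\chi\,(1-\hat\rho)^2\,.
\label{action}
\ee
For an even function $\rho$ of any mass $m=\hat\rho(0)$, define $g_\rho$ by $\hat g_\rho=\chi\,(m-\hat\rho)$. Then (\ref{saddle}) is the case $m=1$ of the linear equation
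\be
\cH[\rho-g_\rho](x)=\kappa x\,,\qquad |x|<\mu\,.
\label{linear}
\ee
We will use the infinite coupling density of \cite{PZ,FGT},
\be
\rho_\infty(x)=\tan\frac\theta2\;\frac{\sinh(\pi-\theta)x}{\sinh\pi x}>0\,,\qquad \hat\rho_\infty=\frac{\chi}{1+\chi}\,,\qquad g_{\rho_\infty}=\rho_\infty\,.
\label{rhoinf}
\ee

\subsection{Finite coupling}
\label{sec:finite}

The starting point is that $g_\rho$ decreases on $x>0$ whenever $\rho\geq0$. Comparing Fourier transforms, we have
\[
g_\rho=\nu\,\ell''*\varphi\,,\qquad \ell(x)=x\coth\pi x\,,\qquad \varphi(x)=\int_{|x|}^\infty(y-|x|)\rho(y)\,dy\,.
\]
The even function $\ell''$ decays exponentially. It is strictly decreasing on $x>0$, because $\ell'''$ has the sign of $3\sinh2\pi x-2\pi x(2+\cosh2\pi x)$, and no Taylor coefficient of this function is positive. Also $\varphi'(y)\leq0$ for $y>0$. Thus, for nonzero $\rho\geq0$,
\be
g_\rho'(x)=\nu\int_0^\infty\big[\ell''(x-y)-\ell''(x+y)\big]\varphi'(y)\,dy<0\,,\qquad x>0\,.
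\label{decr}
\ee

Next we invert $\cH$. Let $Q(z)=\sqrt{z^2-\mu^2}$, with $Q\sim z$ at infinity. The semicircle $\sigma_0(x)=\frac1\pi\sqrt{(\mu^2-x^2)_+}$ has $\cH\sigma_0=x-\re Q$. For $\xi>\mu$, the function
\[
E_\xi(z)=\ln\frac{Q(z)+Q(\xi)}{Q(z)-Q(\xi)}
\]
is holomorphic in the upper half-plane and $O(1/z)$ at infinity. Hence $h_\xi=-\frac1\pi\operatorname{Im}E_\xi(x+i0)$ satisfies $\cH h_\xi=\re E_\xi$, which is zero for $|x|<\mu$ and positive for $x>\mu$. Explicitly, $h_\xi$ equals $\frac2\pi\arctan\sqrt{(\xi^2-\mu^2)/(\mu^2-x^2)}$ for $|x|<\mu$, equals one for $\mu<|x|<\xi$, and vanishes for $|x|>\xi$.

Define $T_\mu\rho=g_\rho+\int_\mu^\infty g_\rho'(\xi)h_\xi\,d\xi$. This function vanishes for $|x|\geq\mu$, and for $|x|<\mu$ it is
\be
T_\mu\rho(x)=\int_{|x|}^\mu\big(-g_\rho'(\xi)\big)d\xi+\frac2\pi\int_\mu^\infty\big(-g_\rho'(\xi)\big)\arctan\sqrt{\frac{\mu^2-x^2}{\xi^2-\mu^2}}\;d\xi\,.
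\label{T}
\ee
By construction $\cH T_\mu\rho=\cH g_\rho$ on $(-\mu,\mu)$. The finite Hilbert transform is injective on bounded functions \cite{Tricomi}. So, for even continuous $\rho$ on $[-\mu,\mu]$, equation (\ref{linear}) is equivalent to
\be
\rho=\kappa\sigma_0+T_\mu\rho\,.
\label{fredholm}
\ee

By (\ref{decr}) and (\ref{T}), $T_\mu$ preserves positivity. On the closed interval $[-\mu,\mu]$, (\ref{rhoinf}) gives
\[
T_\mu\big(\rho_\infty1_{[-\mu,\mu]}\big)\leq T_\mu\rho_\infty<g_{\rho_\infty}=\rho_\infty\,.
\]
By compactness, $T_\mu$ is a strict contraction in the norm $\max_{|x|\leq\mu}|f|/\rho_\infty$. Therefore (\ref{linear}) has exactly one even continuous solution for each $\mu$ and $\kappa$, namely
\be
\rho=\kappa\,\sigma_\mu\,,\qquad \sigma_\mu=\sum_{n\geq0}T_\mu^n\sigma_0\,.
\label{sigma}
\ee
It is normalized precisely when $\lambda=\lambda(\mu)\equiv8\pi^2\int\sigma_\mu$. Formula (\ref{T}) shows that $\sigma_0\leq\sigma_\mu\leq{\rm const}\cdot\sigma_0$, so the density is positive and has square root edges.

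Now vary $\mu$. We have $g_\rho'(\xi)=\nu\int[\ell'(\xi-y)-\ell'(\xi)]\rho(y)dy$, and the poles of $\ell$ are imaginary. After rescaling the interval to $[-1,1]$, the operator $T_\mu$ is therefore holomorphic for $\re\mu>0$. So the rescaled $\sigma_\mu$ and $\lambda(\mu)$ are real analytic. Both $\sigma_0$ and the weight of $-g_\rho'$ in (\ref{T}) are nondecreasing in $\mu$, and hence so is every term in (\ref{sigma}). The first term alone gives $\lambda'(\mu)\geq8\pi^2\mu$. Monotonicity also bounds $\sigma_\mu$ as $\mu\to0$, so $\lambda(\mu)\to0$. Thus $\lambda(\mu)$ is an analytic diffeomorphism of $(0,\infty)$.

It remains to compare with densities of arbitrary support. Let $V_{\rm eff}(x)$ be the first variation of (\ref{action}) at our solution. By (\ref{fredholm}),
\[
\tfrac12V_{\rm eff}'(x)=\kappa x-\cH[\rho-g_\rho]=\kappa\re Q(x)+\int_\mu^\infty\big(-g_\rho'(\xi)\big)\re E_\xi(x)\,d\xi\,.
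\]
This vanishes on the support and is positive for $x>\mu$. For any other even probability density $\rho_1$ of finite action, it follows that
\[
S[\rho_1]-S[\rho]=\int V_{\rm eff}\,(\rho_1-\rho)+\int_0^\infty\frac{d\omega}\omega(1+\chi)(\hat\rho_1-\hat\rho)^2>0\,.
\]
This proves (A).

\subsection{A discrete linear system}
\label{sec:discrete}

The series (\ref{sigma}) is built around the weak coupling solution. To build one around strong coupling we pass to $W(p)=\int e^{px}\rho(x)dx$. At $p=i\omega$, the symbol $1+\chi$ equals
\[
s(p)=1-\frac{\sin^2(\theta/2)}{\sin^2(p/2)}=\Big(1-\frac{\theta^2}{p^2}\Big)G(p)G(-p)\,,
\]
where
\be
G(p)=\prod_{n\geq1}\Big(1-\frac{\theta^2}{(p+2\pi n)^2}\Big)=\frac{\Gamma(1+\frac p{2\pi})^2}{\Gamma(1+\frac p{2\pi}+a)\,\Gamma(1+\frac p{2\pi}-a)}\,,\qquad G_0\equiv G(0)=\frac{\sqrt{2\nu}}\theta\,.
\label{G}
\ee
The positive zeros of $s$ are $\theta$ and the points of $\cT=\{2\pi n\pm\theta:n\geq1\}$. We also set
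\[
R(p)=\frac{G(-p)}{G(p)}=w(p)s(p)\,,\qquad w(p)=\frac{p^2}{(p^2-\theta^2)G(p)^2}\,.
\]
The poles of $R$ form the set $P=\{2\pi n:n\geq1\}\cup(-\cT)$. Near $2\pi n$ we have $s=-2\nu/(p-2\pi n)^2+O(1)$. At $p=-t$, with $t\in\cT$, the pole is simple. Since $R(-p)=1/R(p)$ and $s'(t)=\cot(t/2)$, its residue is
\[
r_t=\frac{G(t)}{G'(-t)}=-\frac{\tan(t/2)}{w(t)}\,.
\]

Call a meromorphic function \emph{tame} if, for each $\epsilon>0$, it is bounded at distance at least $\epsilon$ from the points $2\pi n$ and $2\pi n\pm\theta$, $n\in\mathbb Z$. The functions $G^{\pm1}$ and $s^{\pm1}$ are tame. Our unknown is a tame function $Y$ with poles only in $P$, of order at most that of $R$. Then $Z=GY/G_0$ has only poles of order at most two, at $\pm2\pi n$ with $n\geq1$. Let $Z_e$ and $Z_o$ be its even and odd parts, and abbreviate
\[
\cI=I_0+I_1\,,\qquad \cK=K_0+K_1\,,\qquad \alpha=\frac{I_0-I_1}{I_0+I_1}\,,\qquad \beta=\frac{K_1-K_0}{K_1+K_0}\,.
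\]
With all Bessel functions evaluated at $\mu p$, define
\be
\begin{aligned}
D_Y(p)&=\frac\mu p\big[I_1Z_e-I_0Z_o\big]=\frac{\mu\,\cI}{2G_0\,p}\big[G(-p)Y(-p)-\alpha\,G(p)Y(p)\big]\,,\\
\Phi_Y(p)&=\frac\mu p\big[K_1Z_e+K_0Z_o\big]=\frac{\mu\,\cK\,G(p)}{2G_0\,p}\big[Y(p)+\beta\,R(p)Y(-p)\big]\,.
\end{aligned}
\label{DPhi}
\ee
Suppose that
\begin{enumerate}
\item[(i)] $Y(0)=\kappa$;
\item[(ii)] $\Phi_Y$ is regular at $2\pi n$ for $n\geq1$;
\item[(iii)] $D_Y(t)=m$ for $t\in\cT$;
\item[(iv)] $D_Y(\theta)=m$.
\end{enumerate}
We claim that then
\be
W(p)=m+\frac{D_Y(p)-m}{s(p)}=\frac{D_Y(p)}{s(p)}+\frac{m\nu}{\cos p-\cos\theta}
\label{W}
\ee
is the transform of a solution of (\ref{linear}) of mass $m$.

Indeed, $D_Y$ is even and regular at the origin, and its poles are cancelled by those of $s$. By (iii) and (iv), $W$ is entire, and $W(0)=m$. Tameness and the maximum principle give $|W|\leq{\rm const}\cdot e^{\mu|\re p|}$, and $W(i\omega)=O(|\omega|^{-3/2})$. By the Paley-Wiener theorem, $W$ is the transform of an even continuous function $\rho$ supported in $[-\mu,\mu]$. By (\ref{W}), the Fourier transform of $\rho-g_\rho$ is $D_Y(i\omega)$.

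To compute $\cH[\rho-g_\rho]$, split $Z=\kappa+(Z-\kappa)$. The constant contributes the transform of $\kappa\sigma_0$ to $D_Y$, and so contributes $\kappa x$. Let $D$ and $\Phi$ be the contributions of $Z-\kappa$ to (\ref{DPhi}). The connection formula
\be
K_j(ze^{-i\pi})=(-1)^jK_j(z)+i\pi I_j(z)
\label{conn}
\ee
gives $D(i\omega)=\frac i\pi[\Phi(-i\omega)-\Phi(i\omega)]$ for $\omega>0$. By (i) and (ii), $\Phi$ is holomorphic for $\re p>0$ and at most logarithmic at the origin. At infinity it is $O(|p|^{-3/2}e^{-\mu\re p})$. For $|x|<\mu$ we can therefore close the contour to the right:
\[
\int_0^\infty D(i\omega)\sin\omega x\,d\omega=-\frac i\pi\int_{-\infty}^\infty\Phi(i\omega)\sin\omega x\,d\omega=0\,.
\]
This proves the claim.

We now impose the four conditions. Condition (ii) says that $Y$ and $-\beta(\mu p)R(p)Y(-p)$ have the same principal part at $2\pi n$. Condition (iii) says that
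\[
\operatorname*{Res}_{p=-t}Y=r_t\Big[\alpha(\mu t)Y(t)+\frac{2mG_0\,t}{\mu\,G(t)\,\cI(\mu t)}\Big]\,.
\]
Let $c(p,q)=\frac1{p-q}+\frac1q$, which vanishes at $p=0$. Then (i), (ii) and (iii) all hold if
\be
Y=\kappa+m\,y+\M Y\,,
\label{system}
\ee
where
\begin{align}
\M Y(p)&=\sum_{t\in\cT}r_t\,\alpha(\mu t)\,Y(t)\,c(p,-t)+2\nu\sum_{n\geq1}\partial_q\Big[\beta(\mu q)\,w(q)\,Y(-q)\,c(p,q)\Big]_{q=2\pi n}\,,\label{M}\\
y(p)&=\frac{2G_0}{\mu}\sum_{t\in\cT}\frac{t\,r_t}{G(t)\,\cI(\mu t)}\,c(p,-t)\,.\label{y}
\end{align}
The operator $\M$ involves only the values of $Y$ and $Y'$ on $-P$. So (\ref{system}) and its derivative form a linear system for these values, which we study in the norm
\[
\|Y\|=\sup_{p\in-P}\max\big(|Y(p)|,\ \theta|Y'(p)|\big)\,.
\]
Given a bounded solution, the right side of (\ref{system}) defines $Y$ everywhere. The coefficients of its pole at $q\in P$ are $O(1/|q|)$ by (\ref{ab}) below, so $Y$ is tame by the Cauchy-Schwarz inequality.

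Assume $\|\M\|<1$. Then $Y=\kappa U+mV$, with $U$ and $V$ as in (B), and (iv) becomes $\kappa D_U(\theta)+mD_V(\theta)=m$. This single equation has a solution $(\kappa,m)\neq(0,0)$. By the claim and (\ref{sigma}), every solution satisfies $m=\kappa\lambda(\mu)/8\pi^2$. In particular $(1,0)$ and $(0,1)$ are not solutions, so $D_U(\theta)\neq0$ and $D_V(\theta)\neq1$. We obtain the formula for $\lambda$ in (\ref{exact}). From now on $m=1$ and $Y=\kappa U+V$, and (\ref{W}) is the transform of the eigenvalue density.

\subsection{Convergence for $\lambda\geq\pi^2$}
\label{sec:norm}

To bound $\|\M\|$ we first show that, for $z>0$,
\be
0<\alpha(z)\leq\frac1{2z}\,,\qquad 0<\beta(z)\leq\frac1{4z}\,,\qquad |\beta'(z)|\leq\frac1{4z^2}\,.
\label{ab}
\ee
Both ratios lie in $(0,1)$, and the Bessel recurrences give
\be
\alpha'=-2\alpha+\frac{1-\alpha^2}{2z}\,,\qquad \beta'=2\beta-\frac{1-\beta^2}{2z}\,.
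\label{riccati}
\ee
The function $2z\alpha$ starts at zero. Where it equals one its derivative is $-(1-\alpha)^2<0$, so it never reaches one. Next, $\beta''=(2+\beta/z)\beta'+(1-\beta^2)/2z^2$. Integrating from infinity gives $0<-\beta'(z)\leq\int_z^\infty e^{-2(x-z)}dx/2x^2\leq1/4z^2$, and one more integration gives the bound on $\beta$.

We also need bounds on $w$. With $f(x)=-\ln(1-\theta^2/x^2)$, we have $\ln w(q)=f(q)+2\sum_{n\geq1}f(q+2\pi n)$. So $w\geq1$ and $w$ decreases for $q>\theta$. For $x\geq2\pi n$ we have $|f'(x)|\leq2/(15n^2x)$. It follows that
\[
|r_t|\leq\tan\frac\theta2\leq\frac{2\theta}\pi\,,\qquad\text{and}\qquad 2\nu w(q)\leq2\nu w(2\pi)=\theta^2(1-a^2)\,,\quad |w'(q)|\leq\frac{w(q)}{2q}\quad(q\geq2\pi)\,.
\]

For $p\in-P$ and $q\in P$, both $|p-q|$ and $|q|$ are at least $\theta$. Put $b(p,q)=|p-q|^{-1}+|q|^{-1}$. Then $|c|$, $\theta|\partial_pc|$ and $\theta|\partial_qc|$ are at most $b$, and $\theta^2|\partial_p\partial_qc|\leq2b$. In the second sum of (\ref{M}), the derivative acts on $\beta w$, on $Y$ or on $c$. Since $\theta/q\leq\frac14$, these three terms contribute at most $\frac38$, $1$ and $2$ times $\theta b\|Y\|/4\mu q$ to the norm. Hence
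\be
\mu\|\M\|\leq\sup_{p\in-P}\Big[\frac\theta\pi\sum_{t\in\cT}\frac{b(p,-t)}t+\frac{27\,\theta}{32}\sum_{n\geq1}\frac{b(p,2\pi n)}{2\pi n}\Big]\,.
\label{rows}
\ee
We have $\sum_{n\geq1}(2\pi n)^{-2}=\frac1{24}$ and $\sum_{n\in\mathbb Z}(2\pi n+\theta)^{-2}=\frac1{2\nu}$. Thus, for $p\in-P$,
\[
\sum_{t}\frac1{t^2}=\frac1{2\nu}-\frac1{\theta^2}\leq\tau\equiv\frac12-\frac4{\pi^2}\,,\qquad \sum_t\frac1{(p+t)^2}\leq\frac1\nu\,,\qquad \sum_{n\geq1}\frac1{(p-2\pi n)^2}\leq\frac1{2\nu}\,.
\]
Apply Cauchy-Schwarz in (\ref{rows}), and use that $\theta$ and $\theta/\sqrt\nu$ are at most $\pi/2$. This gives
\be
\mu\|\M\|\leq\frac{\tau+\sqrt\tau}2+\frac{27\pi}{64}\Big(\frac1{24}+\frac1{\sqrt{48}}\Big)<0.202+0.247<0.45\,.
\ee

Finally we translate this into a range of $\lambda$. Since $0\leq1-\hat\rho\leq\mu^2\omega^2/2$ and $\int_0^\infty\omega^3\chi\,d\omega=12\nu\zeta(3)$, we have $|\cH g_\rho(x)|\leq6\zeta(3)\mu^2|x|$. The normalization of $\rho$ then gives
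\[
1=\frac1\pi\int_{-\mu}^\mu\frac{x\,\cH\rho(x)}{\sqrt{\mu^2-x^2}}\,dx\leq\frac{4\pi^2\mu^2}\lambda+3\zeta(3)\mu^4\,.
\]
If $\lambda\geq\pi^2$ and $\mu\leq0.45$, the right side is below $0.96$. So $\lambda\geq\pi^2$ forces $\mu>0.45$, and the series for $U$ and $V$ converge geometrically.

\subsection{Strong coupling transseries}
\label{sec:trans}

We now separate powers of $\mu$ from exponentials. Write
\[
k(z)=\sqrt{\frac z{2\pi}}\,e^z\,\cK(z)\,,\qquad z_-=ze^{-i\pi}\,,\qquad \eta(z)=-i\,e^{-2z}\frac{k(z)}{k(z_-)}\,.
\]
Equation (\ref{conn}) gives the exact identities
\be
\cI(z)=\sqrt{\frac2{\pi z}}\;e^z\,k(z_-)\big(1+\beta(z)\eta(z)\big)\,,\qquad \alpha(z)=-\frac{\beta(z_-)+\eta(z)}{1+\beta(z)\eta(z)}\,.
\label{split}
\ee
Insert them in the three objects
\be
\M\,,\qquad \sqrt\mu\,e^{\theta\mu}\,y\,,\qquad Y\mapsto\frac{e^{-\theta\mu}}{\sqrt\mu}\,D_Y(\theta)\,.
\label{three}
\ee
Every remaining exponential is a monomial in $u$ and $v$. Indeed, $e^{-(t-\theta)\mu}$ equals $u^nv^n$ for $t=2\pi n+\theta$ and $u^nv^{n-1}$ for $t=2\pi n-\theta$, while $e^{-2t\mu}=v\,e^{-2(t-\theta)\mu}$. We now treat $\mu$, $u$ and $v$ as independent variables.

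Fix any closed subsector of $-\pi/2<\arg\mu<3\pi/2$ that has opening larger than $\pi$ and contains the positive axis in its interior. Let $\cA$ be the class of functions, possibly Banach space valued, that are holomorphic for large $\mu$ in this sector and small $u,v$, and obey uniform Gevrey bounds
\[
\Big\|F(\mu,u,v)-\sum_{j<n}F_j(u,v)\mu^{-j}\Big\|\leq A^{n+1}\,n!\,|\mu|^{-n}\,,\qquad n\geq0\,.
\]
We use two standard facts \cite{Balser}. First, $\cA$ is closed under products, and under inversion when $F_0(0,0)$ is invertible. Second, by Watson's theorem, a function with such bounds on a sector of opening larger than $\pi$ is the Borel sum of its expansion. Here the Borel ray lies in the upper half-plane, so this is the lateral sum from above.

The functions $k(z)=1+O(1/z)$, $\beta(z)=O(1/z)$ and $z\beta'(z)$ obey Gevrey bounds for large $z$ in $|\arg z|\leq3\pi/2-\epsilon$. This follows by rotating the contour in
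\[
K_j(z)=\sqrt{\frac\pi{2z}}\,\frac{e^{-z}}{\Gamma(j+\frac12)}\int_0^\infty e^{-x}x^{j-\frac12}\Big(1+\frac x{2z}\Big)^{j-\frac12}dx\,.
\]
This range covers both $z=\mu|q|$ and $z_-$, for all $q\in P$. Since $\beta$ has no constant term, all its coefficients and remainders carry a factor $1/|q|$, so they can be summed over $P$ as in (\ref{rows}). The terms that contain $u$ or $v$ decay geometrically in $|q|$. Hence the three objects in (\ref{three}) belong to $\cA$.

The leading coefficients of $\M$ and of $\sqrt\mu\,e^{\theta\mu}y$ vanish at $u=v=0$. By the first fact, $U$, $\sqrt\mu\,e^{\theta\mu}V$ and $(1-D_V(\theta))^{-1}$ are in $\cA$. Then (\ref{exact}) and $Y/\kappa=U+\lambda V/8\pi^2$ show that
\be
\frac{\lambda\,e^{-\theta\mu}}{\sqrt\mu}\in\cA\,,\qquad \frac{Y(p)}\kappa\in\cA\,,
\label{inA}
\ee
the latter uniformly for $p$ in compact sets that avoid $P$. The Taylor series in $u,v$ of these functions converge in a fixed polydisc, which contains the physical values of $u,v$ when $\mu$ is large. By Cauchy's estimates each Taylor coefficient obeys Gevrey bounds, and so it is a Borel sum. The leading term of the first function is $8\pi^2G(-\theta)/(\sqrt{2\pi}\,\theta^{3/2}G_0)=C$. This proves the first formula in (\ref{trans}). The expansions also hold in a sector around the positive axis, so they may be differentiated in $\mu$.

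It remains to give the recursion. Let $\M_0$ be $\M$ at $u=v=0$. Each Taylor coefficient of $\M-\M_0$ has finite rank, with range spanned by functions $c(p,-t)$. So every sector is built from finitely many solutions of $F=F_{\rm in}+\M_0F$, with $F_{\rm in}=1$ or $F_{\rm in}=c(p,-t)$. From here to the end of the section, $k$ and $\beta$ denote their asymptotic series. By (\ref{riccati}),
\[
\beta(z)=\frac1{4z}-\frac1{8z^2}+\frac7{64z^3}-\frac{19}{128z^4}+\frac{143}{512z^5}+\dots
\]
Put $h(p)=\beta(\mu p)R(p)F(-p)$. The zeros of $R$ cancel the poles of $F(-p)$. By (\ref{M}) and (\ref{split}), $\M_0F$ has the same principal parts on $P$ as $-h$. At each order in $1/\mu$, the sum $h+\M_0F$ is thus bounded at infinity, and its only pole is at the origin. Since $\M_0F(0)=0$, Liouville's theorem gives
\be
F=F_{\rm in}-h+[h]_{\leq0}\,,
\label{recursion}
\ee
where $[h]_{\leq0}$ keeps the nonpositive powers in the Laurent expansion at $p=0$. Each iteration of (\ref{recursion}) fixes one more order in $1/\mu$.

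\subsection{The leading sector}

The sector $u=v=0$ has a compact form. We write $\simeq$ for equality of asymptotic series in $1/\mu$. For $F=U$, equation (\ref{recursion}) says that $U(0)=1$ and that
\[
X(p)\equiv U(p)+\beta(\mu p)R(p)U(-p)
\]
contains no positive powers of $p$. These two properties determine $U$ as a power series in $p$ and $1/\mu$. From (\ref{DPhi}) and (\ref{split}),
\be
\Phi_U\simeq\sqrt{\frac{\pi\mu}2}\,\frac{e^{-\mu p}G(p)}{G_0\,p^{3/2}}\,k(\mu p)X(p)\,,\qquad
D_U\simeq\sqrt{\frac\mu{2\pi}}\,\frac{e^{\mu p}G(-p)}{G_0\,p^{3/2}}\,k(-\mu p)X(-p)\,.
\label{formal}
\ee
Expand $\ln G(p)=\ln G_0-\sum_{n\geq1}d_np^n$, and define the shifted endpoint $L$:
\be
d_n=\frac{\psi^{(n-1)}(1+a)+\psi^{(n-1)}(1-a)-2\psi^{(n-1)}(1)}{n!\,(2\pi)^n}\,,\qquad L=\mu+d_1\,.
\label{dn}
\ee

The shift removes $d_1$ from the recursion. To see this, note that $A_j=\mu K_j(\mu p)$ obey $\partial_\mu A_1=-pA_0$ and $\partial_\mu A_0=A_0/\mu-pA_1$. The transfer matrix of this system from $L$ to $\mu$ is a power series in $p$ and $1/L$. Its diagonal entries are even in $p$, its other entries are odd, and it leaves $A_1$ unchanged at $p=0$. So $\Phi_U$ keeps the form (\ref{DPhi}) with $\mu$ replaced by $L$, for a new power series $\tilde Z$ with $\tilde Z(0)=1$.

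Write $\tilde Z=\tilde G\tilde U/G_0$ with $\tilde G=e^{d_1p}G$, and form $\tilde R$ and $\tilde X$ from $\tilde G$, $\tilde U$ and $L$. Since $e^{-\mu p}G=e^{-Lp}\tilde G$, equation (\ref{formal}) gives
\[
\sqrt\mu\,k(\mu p)X(p)=\sqrt L\,k(Lp)\tilde X(p)\,.
\]
Hence $\tilde X$ has no positive powers of $p$. So $\tilde U$ solves the same recursion as $U$, with $\mu$ replaced by $L$ and $R$ by $\tilde R=\exp(2d_3p^3+2d_5p^5+\dots)$. At fixed $z=Lp$ the solution is
\[
\tilde U=1+\frac{d_3}{L^3}\Big(\frac{3z}8-\frac{z^2}2\Big)+\frac{d_5}{L^5}\Big(\frac{45z}{128}-\frac{3z^2}{16}+\frac{3z^3}8-\frac{z^4}2\Big)+O(L^{-6})\,.
\]
Finally, set $\Omega(p)=\tilde X(-p)/(1+\beta(-Lp))$ and use $I_1(z)\simeq e^zk(-z)(1+\beta(-z))/\sqrt{2\pi z}$. We obtain
\be
D_U(p)\simeq\frac{G(-p)\,e^{-d_1p}}{G_0}\,\frac{L\,I_1(Lp)}p\,\Omega(p)\,,
\label{DU}
\ee
\be
\Omega(p)=1+\frac{3d_3}{16L^3}+\frac{45d_3}{128\,pL^4}+\Big(\frac{45d_3}{64p^2}+\frac{135d_5}{256}\Big)\frac1{L^5}+O(L^{-6})\,.
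\label{Omega}
\ee
This holds uniformly on compact subsets of $\re p>0$ that avoid $\pm P$.

\section{Results}

We now evaluate the observables considered in \cite{FGT}. All of them follow from $\lambda(\mu)$ and the behavior of $W(p)$ at $p=2\pi$.

\subsection{Circular Wilson loop}

The Wilson loop is $\vev W=W(2\pi)$. Near this point, condition (ii) gives $Z(p)=-\beta(\mu p)Z(-p)+O(1)$. The Bessel Wronskian reads $\cI(1+\alpha\beta)=2/(z\cK)$, so $D_Y=Z(-p)/(p^2\cK)+O(1)$. We substitute this in (\ref{W}), where $1/s$ has a double zero, and use $(1-\theta^2/p^2)G(p)=G(p-2\pi)$. The result is
\be
W(p)=1+\frac{Y(-p)}{G_0\,p^2\,G(p-2\pi)\,\cK(\mu p)}+O\big((p-2\pi)^2\big)\,.
\label{near}
\ee
At $p=2\pi$ this is the second formula in (\ref{exact}). Together with (\ref{inA}) it gives the second formula in (\ref{trans}). The proofs of (B) and (C) are complete.

Consider first the leading sector. Applying (\ref{DU}) on a small circle around $2\pi$, and then Cauchy's formula, we find inside the circle
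\be
W(p)\simeq\frac{\kappa\,e^{-d_1p}}{G_0\,G(p-2\pi)}\,\frac{L\,I_1(Lp)}p\,\Omega(p)\,.
\label{Wp}
\ee
To all orders in $1/L$ we therefore have
\be
\lambda\simeq C\sqrt{2\pi\theta}\;e^{-\theta d_1}\,L\,I_1(\theta L)\,\Omega(\theta)\,,\qquad
\vev W\simeq\frac{2\pi\theta^2}{\nu\lambda}\,e^{-2\pi d_1}\,L\,I_1(2\pi L)\,\Omega(2\pi)\,.
\label{allorders}
\ee
A relation of the form $\lambda\propto\mu I_1({\rm const}\cdot\mu)$ had appeared in the truncated model of \cite{Bourgine}. For the Lagrangian theories the constants are
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\nu$ & $\theta$ & $C$ & $d_1$ & $d_3$\\ \hline
$1$ & $\dfrac\pi2$ & $4\sqrt{2\pi}\,\Gamma(3/4)^2$ & $\dfrac{2-3\ln2}\pi$ & $\dfrac{32-27\zeta(3)}{12\pi^3}$\\ \hline
$\dfrac12$ & $\dfrac\pi3$ & $4\sqrt6\,\pi\,\dfrac{\Gamma(5/6)^2}{\Gamma(2/3)}$ & $\dfrac{6-4\ln2-3\ln3}{2\pi}$ & $\dfrac{18-15\zeta(3)}{2\pi^3}$\\ \hline
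\end{tabular}
\end{center}
Expanding (\ref{allorders}) gives $\Lambda_{00}=1+\big(\frac{d_1}2-\frac3{8\theta}\big)/\mu+\dots$. For $\nu=1$ this reproduces both the prefactor and the correction in (\ref{known}).

To eliminate $\mu$, define
\[
\bar\lambda=\frac{\sqrt\theta}C\,\frac\lambda{\sqrt{\ln\lambda}}\,.
\]
Up to relative errors $O(\ln\ln\lambda/\ln\lambda)$, we have $e^{\theta\mu}=\bar\lambda$ and $\vev W=\frac{\theta^2}{\nu C}\bar\lambda^{2\pi/\theta-1}$. To this accuracy,
\be
\vev W_{\nu=1}=\frac{(\pi/2)^{3/2}}{4096\,\Gamma(3/4)^8}\,\frac{\lambda^3}{(\ln\lambda)^{3/2}}\,,\qquad
\vev W_{\nu=\frac12}=2\Big(\frac\pi3\Big)^{3/2}\left(\frac{\Gamma(2/3)}{12\sqrt{2\pi}\,\Gamma(5/6)^2}\right)^{6}\frac{\lambda^5}{(\ln\lambda)^{5/2}}\,.
\ee
The first coefficient is about $9.45\times10^{-5}$, close to the estimate $9.47\times10^{-5}$ of \cite{PZ}.

We turn to the first power corrections. The term of order $u$ comes from $t=2\pi-\theta$ in (\ref{y}), for which $G'(-t)=\Gamma(a)^2/2\pi\Gamma(2a)$. The term of order $v$ comes from $\eta(\mu\theta)$ in $D_U(\theta)$. At leading order in $1/\mu$ the operator $\M$ contributes to neither, and we find
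\be
\begin{gathered}
\Lambda_{10}(\infty)=\sqrt{\frac{1-a}a}\;\frac{\Gamma(1-a)^2\,\Gamma(2a)}{\Gamma(a)^2\,\Gamma(2-2a)}\,,\qquad \Lambda_{01}(\infty)=-i\,\frac{G(\theta)}{G(-\theta)}\,,\\
W_{10}(\infty)=-\frac{1-2a}{a^2}\,\Lambda_{10}(\infty)\,,\qquad W_{01}(\infty)=0\,.
\end{gathered}
\ee
Since $\lambda$ is real, the imaginary term must cancel against the imaginary part of the lateral sum $\Lambda_{00}$. In particular, the $1/\mu$ series for $\lambda$ diverges. The real terms $\Lambda_{10}$ and $W_{10}$ come instead from the source $y$, that is, from the fundamental hypermultiplets.

\subsection{Correlator of the Wilson loop with the Lagrangian density}

It was shown in \cite{FGT} that the coefficient of this correlator is $f_W=\frac1{8\pi^2}\lambda\partial_\lambda\ln\vev W$. Its transseries follows by differentiating (\ref{trans}), which section \ref{sec:trans} allows. In the leading sector we use $\partial_L\ln(LI_1(pL))=pI_0(pL)/I_1(pL)$ and find
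\be
8\pi^2f_W=\frac{2\pi}\theta\,\frac{I_0(2\pi L)\,I_1(\theta L)}{I_1(2\pi L)\,I_0(\theta L)}-1+O(L^{-4})=\Big(\frac{2\pi}\theta-1\Big)\Big(1-\frac1{2\theta L}+O(L^{-2})\Big)\,.
\ee
This proves that $f_W$ tends to the constant found in \cite{FGT}. It does so from below, with a relative correction asymptotic to $-1/(2\ln\lambda)$.

\subsection{Correlator of the Wilson loop with the stress-energy tensor}

The coefficient $h_W$ of this correlator and the Bremsstrahlung function are given by
\[
B=3h_W=\frac1{2\pi}\,\partial_p\ln W(p)\Big|_{p=2\pi}\,.
\]
These relations were conjectured in \cite{LM,FGK} and later derived in \cite{BLM,BBGL}. We differentiate (\ref{near}) and use $-\cK'=\cK+K_1/z$. For all $\lambda\geq\pi^2$ this gives the exact formula
\be
B=\frac{1-\vev W^{-1}}{2\pi}\left[L-\frac{3-\beta(2\pi\mu)}{4\pi}-\frac{Y'(-2\pi)}{Y(-2\pi)}\right].
\label{Bexact}
\ee
By (\ref{inA}), its resummed transseries also converges to the exact answer at large $\mu$.

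The leading sector is easier to read from (\ref{Wp}), because $e^{-d_1p}/G(p-2\pi)$ is stationary at $p=2\pi$. We obtain
\be
B=\frac L{2\pi}\,\frac{I_2(2\pi L)}{I_1(2\pi L)}-\frac{45\,d_3}{1024\,\pi^3L^4}+O(L^{-5})\,.
\ee
The first term is the planar ${\cal N}=4$ Bremsstrahlung function \cite{CHMS} at the coupling $4\pi^2L^2$. In terms of $\lambda$,
\be
B=\frac{\ln\bar\lambda}{2\pi\theta}+\frac{d_1}{2\pi}-\frac3{8\pi^2}+O\Big(\frac{\ln\ln\lambda}{\ln\lambda}\Big)\,.
\ee

Lastly, the probe changes the entanglement entropy of a sphere by $S_{EE}=\ln\vev W-8\pi^2h_W$ \cite{LM}. Equations (\ref{exact}) and (\ref{Bexact}) determine it exactly for $\lambda\geq\pi^2$, and at large coupling
\be
S_{EE}=\Big(\frac{2\pi}{3\theta}-1\Big)\ln\bar\lambda+\ln\frac{\theta^2}{\nu C}+1-\frac{4\pi d_1}3+O\Big(\frac{\ln\ln\lambda}{\ln\lambda}\Big)\,.
\ee

\end{document}
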